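# Bounces, inflation and singularities of the hyperextended scalar-tensor theory in the Bianchi type I model with matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperextended scalar-tensor theory is analysed in the Bianchi type I model with a barotropic fluid, for arbitrary coupling functions and at all times. We find necessary and sufficient conditions for bounces and for inflation, and we determine all the past histories of the volume that these theories allow. We then settle when the Big Bang can be avoided: some theory has a geodesically complete anisotropic solution if and only if the fluid has no rest mass. With any amount of rest mass, the age of the Universe obeys a sharp bound valid for all couplings, and anisotropy makes the Weyl curvature diverge unless the scalar field first leaves its range. Age bounds are also proved for the other Bianchi types and for inhomogeneous models with two Killing vectors.

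## 1. Introduction

This paper deals with the whole history of anisotropic universes containing matter in the hyperextended scalar-tensor theory (HST).

The HST [1] has two free functions of a scalar field, the gravitational function $G(\phi)$ and the coupling $\omega(\phi)$. Since neither is known, results valid for all of them are especially useful. Fay [2] obtained the signs of the first and second derivatives of the Bianchi type I metric functions for any $G$ and $\omega$. He deduced conditions for expansion, for inflation and for a bounce, which he proposed as a way to avoid the Big Bang. His analysis requires an empty Universe, and he left open whether its conditions remain necessary or sufficient with matter. In [3] he gave sufficient conditions for bounded curvature, again without matter.

With a fluid, Mimoso and Wands [4], following [5, 6], reduced the type I equations to first order. They solved them for any coupling in the cases of radiation and stiff matter. For other fluids the coupling is recovered afterwards from a generating function. In isotropic models, a necessary condition for acceleration with dust is given in [7], and bounces are discussed in [8, 9].

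Whether a bounce removes the singularity is a separate question. Rama [10] argued that a class of couplings makes an isotropic Universe with matter eternal and nonsingular. Kaloper and Olive [11] answered that the Einstein frame metric, which gravitons follow, stays incomplete. They accepted that the Jordan frame metric, which matter follows, can be complete, although they noted exceptions such as a cosmological constant. Sending $G$ to infinity in the past is still used to build nonsingular models [12], and the role of the frame is discussed in [13]. The Jordan frame singularity theorems of Woolgar and Galloway [14] need no symmetry. However, they assume control of the scalar field, such as an upper bound on $G$, and a curvature condition which fails in general for a Brans-Dicke parameter below $-1$. The couplings proposed to remove the singularity escape these theorems.

Here we assume only that $G$ and the kinetic energy of the scalar field are positive. We extend the criteria of [2] to a fluid and find which of them survive. Our main result, Theorem 4, is that the possibility of a complete Jordan frame is decided by one number, the rest mass of the fluid. If it vanishes, suitable couplings remove the singularity. If it does not, no coupling can. We know of no earlier Jordan frame singularity theorem with matter that holds for all such couplings.

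Section 2 gives the field equations. Sections 3 and 4 treat first and second derivatives, with applications to the two theories considered in [2]. Section 5 treats the singularity and section 6 other geometries. We conclude in section 7.

## 2. Field equations and first order system

### 2.1. Field equations

The metric and the Lagrangian are

$$ds^2=-dt^2+\sum_{i=1}^3a_i(t)^2(dx^i)^2,\qquad L=\Phi R-\frac{\omega}{\phi}\phi_{,\mu}\phi^{,\mu}+2L_m, \tag{1}$$

where $\Phi=G^{-1}$ and a factor $8\pi$ is absorbed in $G$. We put $a=(a_1a_2a_3)^{1/3}$, $H_i=\dot a_i/a_i$ and $H=\dot a/a$. The indices $(i,j,l)$ denote a permutation of $(1,2,3)$.

By a *theory* we mean smooth functions $\Phi$ and $\omega/\phi$ on an open interval, subject to the conditions of [2]:

$$\Phi>0,\qquad K=\frac34\Phi_\phi^2+\frac{\Phi\omega}{2\phi}>0. \tag{2}$$

As in [15], we use the canonical field $\psi$ and its coupling strength $\kappa$:

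$$d\psi=\frac{\sqrt K}{\Phi}\,d\phi,\qquad \kappa=-\frac12\frac{d\ln\Phi}{d\psi}=-\frac{\Phi_\phi}{2\sqrt K}. \tag{3}$$

The field $\psi$ ranges over an open interval $I$. The Brans-Dicke parameter $\Omega=\omega\Phi/(\phi\Phi_\phi^2)$ satisfies $\kappa^2=1/(3+2\Omega)$. Every smooth positive function $\Phi(\psi)$ comes from a theory: take $\phi=\psi$ and $\omega/\phi=2\Phi(1-3\kappa^2)$.

For the Einstein metric $\tilde g=\Phi g$, the field equations are

$$\tilde R_{\mu\nu}=2\psi_{,\mu}\psi_{,\nu}+\Phi^{-1}\left(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\right),\qquad \tilde\Box\psi=-\tfrac12\kappa\Phi^{-2}T. \tag{4}$$

We use $\tilde g$ only for calculations. All results on time, curvature and geodesics refer to $g$.

Until section 6, matter is a comoving barotropic fluid. Its density is a smooth positive function $\rho(a)$ on $(0,\infty)$. The ratio $w=p/\rho$ may vary, with $0\le w\le\bar w$ for some constant $\bar w<1$. The comoving energy $E=\rho a^3$ obeys $a\,dE/da=-3wE$. It is therefore nonincreasing and has a limit

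$$m=\lim_{a\to\infty}E(a)\ge0, \tag{5}$$

which we call the *rest mass*. It vanishes for radiation and is positive for any mixture containing dust.

### 2.2. First order system

We use variables equivalent to those of [4]:

$$W=\Phi a^3,\qquad Q_i=W\left(H_i+\frac{\dot\Phi}{2\Phi}\right),\qquad P=W\dot\psi .$$

With $d\tilde t=\Phi^{1/2}dt$ and $V=\Phi^{3/2}a^3$, one has $\tilde R^i{}_i=V^{-1}dQ_i/d\tilde t$ (no sum) and $\tilde\Box\psi=-V^{-1}dP/d\tilde t$. By (4), the three $Q_i$ have the same derivative. Hence $Q_i=Q+S_i$, with constants $S_i$ of zero sum, and

$$WH_i=Q+S_i+\kappa P. \tag{6}$$

The evolution equations become

$$\dot a=\frac{a(Q+\kappa P)}{W},\qquad \dot\psi=\frac PW,\qquad \dot Q=\frac{1-w}{2}E,\qquad \dot P=-\frac{1-3w}{2}\kappa E, \tag{7}$$

and the constraint is

$$3Q^2=\Sigma^2+P^2+EW,\qquad \Sigma^2=\tfrac12\textstyle\sum_i S_i^2. \tag{8}$$

A solution is *anisotropic* if $\Sigma>0$. When $E=0$, the $Q_i$ are the constants $A_0,B_0,C_0$ of [2].

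With $Y=\Phi a^2$, the first three equations of (7) imply

$$\dot Y=\frac{2Q}{a},\qquad \dot W=3Q+\kappa P,\qquad \frac{d}{dt}(3Q^2-EW)=-(1-3w)\kappa PE. \tag{9}$$

The last identity shows that (7) preserves (8). It also shows that, where $P\ne0$, the constraint implies the equation for $\dot P$.

By (8), $Q$ never vanishes. **We orient time so that $Q>0$.** This is the branch that expands whenever $3\kappa^2\le1$, and in particular near General Relativity. The other branch is its time reverse.

## 3. First derivatives of the metric functions

### 3.1. Sign of the first derivative

By (6), $\dot a_i$ has the sign of $X+S_i$, where $X=Q+\kappa P=WH$. From (7),

$$\dot X=\kappa_\psi\frac{P^2}{W}+\lambda E,\qquad \lambda=\tfrac12\left[1-w-(1-3w)\kappa^2\right]. \tag{10}$$

So $X$ is strictly monotone as long as $\lambda\neq0$ and $\kappa_\psi$ does not have the opposite sign.

To find where the volume can turn around, put $x=P/Q$ and $z=EW/Q^2$. At given $(a,\psi)$, anisotropic data fill exactly the domain

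$$D=\{z>0,\ x^2+z<3\}.$$

Indeed (8) puts them in $D$, and a point of $D$ gives the data $Q=\sqrt{EW/z}$, $P=xQ$, $\Sigma^2=(3-x^2-z)Q^2$.

The line $H=0$, that is $\kappa x=-1$, meets $D$ if and only if $3\kappa^2>1$. On this line $\kappa^2z$ takes every value in $(0,3\kappa^2-1)$, and $W\dot X=P^2(\kappa_\psi+\lambda\kappa^2z)$. The bracket is affine in $z$, with end values $\kappa_\psi$ and

$$\nu=\kappa_\psi+\lambda(3\kappa^2-1).$$

We have obtained the following.

**Theorem 1.**

*(a) On a time interval where $\kappa_\psi\ge0$ and $\lambda>0$, each metric function has at most one stationary point, a minimum. Where $\kappa_\psi\le0$ and $\lambda<0$, it has at most one, a maximum.*

*(b) Some anisotropic solution bounces ($\dot a=0$, $\ddot a>0$) at given $(a,\psi)$ if and only if $3\kappa^2>1$ and $\max(\kappa_\psi,\nu)>0$. Some anisotropic solution recollapses there ($\dot a=0$, $\ddot a<0$) if and only if $3\kappa^2>1$ and $\min(\kappa_\psi,\nu)<0$.*

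Without matter $z=0$, and the bounce condition is $3\kappa^2>1$, $\kappa_\psi>0$. With matter this condition is sufficient but not necessary.

### 3.2. Applications

**Brans-Dicke theory.** Here $\kappa_\psi=0$. A bounce is possible exactly when $\Omega<0$ and $\lambda>0$, the second condition being $\Omega>-1/(1-w)$. For dust this is the window $-1<\Omega<0$ known from isotropic models (see [9]).

**String inspired theory.** The model of [2] has $\Phi=e^{-\phi}+n$ and $\omega=\omega_0\phi\Phi$. With $y=1+ne^\phi>0$, equation (3) gives

$$\Omega=\omega_0y^2,\qquad \kappa_\psi=4\Omega(1-y)\kappa^4. \tag{11}$$

For dust, $\nu=-2\Omega\kappa^4(2y-1+\omega_0y^2)$. A bounce is thus possible exactly where $\omega_0<0$ and either $n>0$ or $2y-1+\omega_0y^2>0$. For $n<0$ and $-1<\omega_0<0$, dust allows a bounce of the volume which the empty model forbids.

## 4. Sign of the second derivative

### 4.1. Conditions for inflation

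Differentiating (6) and using (9) and (10), we get

$$W^2\frac{\ddot a_i}{a_i}=-(Q_j+Q_l)(Q_i+\kappa P)+\kappa_\psi P^2+\lambda EW. \tag{12}$$

For $E=0$ this is the proper time criterion of [2]. In the same way,

$$\frac{W^2}{Q^2}\frac{\ddot a}{a}=\Gamma,\qquad \Gamma=-2(1+\kappa x)+\kappa_\psi x^2+\lambda z .$$

Inflation means $\dot a>0$ and $\ddot a>0$. There is no potential, so it is kinetic inflation in the sense of [16]. We must decide whether $1+\kappa x$ and $\Gamma$ can both be positive in $D$. Put $k=\sqrt3|\kappa|$, so that

$$3\lambda=1+\tfrac12(1-3w)(1-k^2).$$

**First case: $k\le1$.** Then $1+\kappa x>0$ on all of $D$. At one corner $(\pm\sqrt3,0)$ of $D$, $\Gamma$ tends to $3\kappa_\psi-2(1-k)$. If this is positive, inflation is possible.

Suppose instead that $3\kappa_\psi\le2(1-k)$. Since $w\ge0$, we have $3\lambda\le(3-k^2)/2\le2-k$. With $\xi=|x|/\sqrt3$ and $z<3(1-\xi^2)$, it follows that

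$$\Gamma\le-2(1-k\xi)+2(1-k)\xi^2+(2-k)(1-\xi^2)=-k(1-\xi)^2\le0 .$$

**Second case: $k>1$.** If a bounce is possible, a small change of $x$ gives inflating data. Suppose it is not, so that $\kappa_\psi\le0$ and $\nu\le0$. If $\lambda\le0$, then $\Gamma<0$ during expansion.

If $\lambda>0$, put $s=-\kappa x$. Expanding data have $-k<s<1$. The supremum of $\Gamma$ over $z$ is

$$\Gamma_*(s)=3\lambda-2+2s-\frac{s^2}{s_*},\qquad s_*=\frac{\kappa^2}{\lambda-\kappa_\psi}\le\frac1{3\lambda},$$

where the inequality expresses $\nu\le0$. There are two possibilities.

- If $w\le1/3$, then $3\lambda\le1$ and $\Gamma_*\le(1-s)[3\lambda(1+s)-2]<0$.
- If $w>1/3$, then $3\lambda>1$ and $0<s_*<1$. The maximum of $\Gamma_*$ is $3\lambda-2+s_*$.

**Theorem 2.** *Some anisotropic solution inflates at given $(a,\psi)$ if and only if one of the following holds:*

1. *$k\le1$ and $3\kappa_\psi>2(1-k)$;*
2. *$k>1$ and $\max(\kappa_\psi,\nu)>0$;*
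3. *$k>1$, $w>1/3$ and $\kappa^2>(2-3\lambda)(\lambda-\kappa_\psi)$.*

The argument of the first case also applies when $z=0$. Hence, for $\Omega\ge0$, the condition for inflation in the empty model remains both necessary and sufficient with any of our fluids.

### 4.2. Application: the string inspired theory

For $\omega_0>0$ we have $k<1$, and (11) turns the criterion into $(1-y)k^2(1+k)>1$. It always fails when $n>0$. Thus, in the parameter range found in [2] to pass the solar system tests, the mean scale factor never inflates, whatever the fluid.

## 5. The initial singularity

### 5.1. Possible past histories

Let $a(t)$ be a smooth positive function on $(t_-,t_0]$, with $t_-\ge-\infty$. Consider the conditions

$$\eta(t)=\int_{t_-}^t\frac{dt'}{a}<\infty,\qquad c_1=\int_{t_-}^{t_0}E\,dt<\infty,\qquad c_2=\sup_{t\le t_0}\,aE\eta<\infty . \tag{13}$$

Suppose first that $a$ is the mean scale factor of an anisotropic solution. By (7) and (8), $\Sigma/\sqrt3\le Q\le Q_0=Q(t_0)$. Since $Y>0$, equation (9) gives $Y\ge2\Sigma\eta/\sqrt3$, so $\eta$ is finite. Next, $\dot Q\ge(1-\bar w)E/2$ shows that $c_1$ is finite. Finally, $aEY=EW\le3Q_0^2$ shows that $c_2$ is finite.

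Conversely, assume (13). We reconstruct the theory from the expansion, an idea used in [4, 6, 17]. Choose any $S_i$ of zero sum with $\Sigma>0$, and a constant $Q_->0$. Define successively

$$Q=Q_-+\tfrac12\int_{t_-}^t(1-w)E\,dt',\qquad Y=2\int_{t_-}^t\frac Qa\,dt',\qquad W=aY,\qquad \Phi=\frac{Y}{a^2}. \tag{14}$$

Then $Q_-\le Q\le Q_-+c_1$ and $EW\le2(Q_-+c_1)c_2$. For all large $Q_-$ we therefore have

$$P:=(3Q^2-\Sigma^2-EW)^{1/2}\ge1 .$$

Put

$$\psi=\int_{t_0}^t\frac PW\,dt',\qquad a_i=a\exp\left(S_i\int_{t_0}^t\frac{dt'}{W}\right). \tag{15}$$

The derivative $d\psi/d\ln Y=P/(2Q)$ has a positive lower bound, and $Y\to0$ as $t\to t_-$. So $\psi$ maps $(t_-,t_0]$ diffeomorphically onto $(-\infty,0]$. Thus $\Phi$ is a smooth positive function of $\psi$. Any smooth positive extension to $\mathbb R$ defines a theory.

In this theory, $\dot Y=2Q/a$ is the first equation of (7). The second and third equations and (8) hold by construction. The fourth follows from (9), since $P\neq0$.

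**Theorem 3.** *A function $a(t)$ on $(t_-,t_0]$ is the mean scale factor of an anisotropic solution of some theory if and only if it satisfies (13).*

In particular, any finite sequence of bounces, static phases and inflationary phases occurs in some theory. Only the approach to $t_-$ is restricted.

### 5.2. Fluids with rest mass

Let $m>0$ and put $\mu=\inf_a(1-w)E$, so that $\mu\ge(1-\bar w)m>0$. Consider a maximal solution of any theory, beginning at $t_-$. Since $\dot Q\ge\mu/2$ and $Q\ge\Sigma/\sqrt3$, we have at every time $t_0$

$$t_0-t_-\le\frac2\mu\left(Q_0-\frac{\Sigma}{\sqrt3}\right). \tag{16}$$

This also holds for $\Sigma=0$. It bounds the past length of every timelike curve, because proper time never exceeds the elapsed $t$.

The bound is attained. For dust with constant $\Phi$ and $P=0$, one has $\dot Q=m/2$ and $mW=3Q^2-\Sigma^2$, so the solution begins exactly when $Q=\Sigma/\sqrt3$.

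We now examine what happens at $t_-$. We suppose that $\psi$ does not tend to a finite endpoint of $I$, which is automatic if $I=\mathbb R$.

**Step 1: $\int_{t_-}^{t_0}dt/W=\infty$.** On $(t_-,t_0]$, both $Q$ and $P$ are bounded. If the integral were finite, then $\dot\psi=P/W$ and $\dot Y/Y=2Q/W$ would give finite limits for $\psi$ and $\ln Y$. The limit of $\psi$ would lie in $I$, so $a=\sqrt{Y/\Phi}$ would have a positive limit. The solution would then stay in a compact part of the domain of (7) and extend beyond the finite time $t_-$. This contradicts maximality.

**Step 2: the Weyl curvature.** The appendix shows that

$$\mathcal C=C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=\frac{8}{3W^4}\sum_{i=1}^3Q_i^2(S_j-S_l)^2 . \tag{17}$$

If $\Sigma>0$, choose $i$ with $S_j\ne S_l$. Then $1/W\le c\,\mathcal C^{1/4}|Q_i|^{-1/2}$ for a constant $c$. Hölder's inequality gives

$$\int_{t_-}^{t_0}\frac{dt}W\le c\left(\int_{t_-}^{t_0}\mathcal C\,dt\right)^{1/4}\left(\int_{t_-}^{t_0}|Q_i|^{-2/3}dt\right)^{3/4}.$$

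Since $\dot Q_i\ge\mu/2$, there is a $t_*\in[t_-,t_0]$ with $|Q_i|\ge\mu|t-t_*|/2$. The last integral is therefore finite. By step 1, $\int_{t_-}^{t_0}\mathcal C\,dt=\infty$.

Starobinsky [18] observed that anisotropy diverges where $G$ does. The argument above needs no knowledge of the behaviour of $G$ or of the volume.

### 5.3. Fluids without rest mass

Let $m=0$. We construct a complete solution.

**Step 1: an infinite past.** Write $a=e^N$. There is a smooth function $b(N)$ on $[0,\infty)$ such that

$$e^{-N}\le b\le1,\qquad \int_0^\infty b\,dN=\infty,\qquad \int_0^\infty bE\,dN<\infty .$$

If $\int^\infty E\,dN<\infty$, take $b=1$. Otherwise choose positive numbers $N_j$ with $N_{j+1}>N_j+1$ and $E(e^{N_j})\le2^{-j}$. Let $\chi$ be the sum of translates, to the intervals $[N_j,N_j+1]$, of one nonzero bump function with values in $[0,1]$. Then $b=e^{-N}+(1-e^{-N})\chi$ has the required properties.

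Define $a(t)$ on $(-\infty,0]$ by $t=-\int_0^Nb\,dN'$. Then $a^{-2}/2\le\eta\le a^{-1}$. Hence $aE\eta\le E(1)$, and (13) holds. Apply (14) and (15) with $t_0=0$, taking also $Q_->\max|S_i|$. As $Y\ge2Q_-\eta\ge Q_-a^{-2}$,

$$\int_t^0\frac{dt'}W=\int_t^0\frac{\dot Y}{2QY}\,dt'\le\frac{\ln a}{Q_-}+\text{const}.$$

By (15), every $a_i$ tends to infinity as $t\to-\infty$.

When $b=1$, we have $H=-1$ and $2Q_-\le W\le2Q_0$. Thus $H_i=-1+S_i/W$ and $\dot H_i=-S_i(2Q-W)/W^2$ are bounded. So is the Kretschmann scalar $\mathcal K$, given in the appendix.

**Step 2: passage to General Relativity.** Extend $\kappa$ smoothly to $\psi>0$. Multiply it by a smooth cut-off with values in $[0,1]$, equal to $1$ for $\psi\le\delta/2$ and to $0$ for $\psi\ge\delta$. Define $\Phi$ by (3).

The right-hand sides of (7) do not contain $\kappa_\psi$. Near the state reached at $t=0$, they are therefore bounded uniformly in $\delta$. Since $P(0)\ge1$, there are $t_1,v>0$, independent of $\delta$, such that the solution exists on $[0,t_1]$ with $\dot\psi\ge v$. Choose $\delta<vt_1$. The solution enters the region $\psi>\delta$ and stays there, because $P$ is then a positive constant.

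**Step 3: the future.** In that region $\Phi$ is constant, $H>0$, and

$$3H^2=\frac{\Sigma^2+P^2}{\Phi^2a^6}+\frac\rho\Phi .$$

The right-hand side is positive and decreases with $a$. So the solution exists for all later times and $a\to\infty$. Since $|S_i|<Q$, we have $0<H_i<2H$. Equation (12) then shows that $\mathcal K$ is bounded in the future. Moreover $3Q^2\ge\Phi Ea^3\to\infty$, because $\bar w<1$. Hence $H_i/H\to1$.

**Step 4: completeness.** Now $t$ ranges over $\mathbb R$ and the $a_i$ have a positive lower bound. Along a geodesic with affine parameter $\sigma$ and conserved momenta $p_i$,

$$\frac{dx^i}{d\sigma}=\frac{p_i}{a_i^2},\qquad \left(\frac{dt}{d\sigma}\right)^2=\text{const}+\sum_i\frac{p_i^2}{a_i^2}.$$

These velocities are bounded, so every geodesic is complete.

**Step 5: what bounded curvature requires.** Conversely, take any complete anisotropic solution with bounded $\mathcal K$. Then $t$ ranges over $\mathbb R$, and $\dot H_i\le c^2-H_i^2$ for some $c>0$. A value $H_i<-c$ would make $H_i$ diverge at a finite later time, and a value $H_i>c$ at a finite earlier time. Hence $|H|\le c$. Since $\eta$ is finite, $a$ is unbounded in the past. Therefore

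$$\int_{a(t_0)}^\infty E\,\frac{da}a\le\int_{-\infty}^{t_0}E|H|\,dt\le c\,c_1<\infty .$$

Sections 5.2 and 5.3 together prove our main result.

**Theorem 4.** *Fix a barotropic fluid with $0\le w\le\bar w<1$.*

*(a) If $m>0$, every maximal Bianchi type I solution of every theory obeys the sharp bound (16), and all its timelike geodesics are past incomplete. If the solution is anisotropic, then either $\psi$ tends to a finite endpoint of its range or $\int_{t_-}^{t_0}\mathcal C\,dt=\infty$.*

*(b) Some theory has a geodesically complete anisotropic solution if and only if $m=0$.*

*(c) Some theory has such a solution with bounded Kretschmann scalar if and only if $\int^\infty\rho\,a^2\,da<\infty$.*

*In (b) and (c), the theory can be chosen with $I=\mathbb R$. The solution can be chosen so that every metric function has a minimum, the Universe isotropizes, and $G$ is exactly constant at late times.*

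### 5.4. Applications

**The age of the Universe.** If one component of the fluid is dust of density $\rho_d$, then $\mu\ge\rho_da^3$. At any epoch, (16) gives

$$\text{age}\le\frac{2H-\dot G/G}{G\rho_d}.$$

The right-hand side is evaluated at that epoch alone, while the age includes everything before any bounce. The bound applies to the flat isotropic models of [10]. Their past therefore cannot be infinite when dust is present.

**Brans-Dicke theory.** This theory shows how the empty model can mislead. Without matter, $W$ is linear in $t$ with slope $3Q+\kappa P$. For $\Omega<-4/3$ the slope can be negative. The past is then infinite, and the curvature tends to zero there. With dust, $Q$ and $P$ are linear in $t$, as in [5]. By (8), $W$ is a quadratic polynomial with leading coefficient $m(3-\kappa^2)/4<0$. It returns to zero at a finite time in the past, however small $m$ is.

## 6. Other geometries

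We now allow much more general matter. We assume only that

$$T_{\mu\nu}=\varrho\,u_\mu u_\nu+T'_{\mu\nu},\qquad \nabla_\mu(\varrho u^\mu)=0, \tag{18}$$

where $u$ is a smooth unit timelike field, $\varrho\ge0$ is smooth and not identically zero, and $T'$ satisfies the dominant energy condition. Thus $T'$ may contain radiation, magnetic fields or a nonnegative potential for $\phi$. All fields share the symmetry of the metric. Only the first equation of (4) will be used.

### 6.1. The other Bianchi types

Let $t$ be the proper time normal to the homogeneous slices, $a^3$ their volume element and ${}^3R$ their scalar curvature. Put $W=\Phi a^3$ and $Q=W(H+\dot\Phi/2\Phi)$ as before. Let $\gamma$ be the Lorentz factor of $u$ relative to the normal.

We allow any tilt in class A, and take $u$ normal to the slices in class B. Since invariant vector fields on a unimodular group have no divergence, $m=\varrho\gamma a^3$ is a positive constant in both cases.

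Let $\rho$ and $\bar p$ be the total density and mean pressure in the normal frame. The spatial trace of (4) and the constraint give

$$\dot Q=\tfrac12(\rho-\bar p)a^3-\tfrac13\,{}^3R\,W,\qquad 3Q^2\ge\rho a^3W-\tfrac12\,{}^3R\,W^2 . \tag{19}$$

By (18), $\rho-\bar p\ge\varrho(2\gamma^2+1)/3\ge\varrho\gamma$. The first term of $\dot Q$ is thus at least $m/2$.

For all types except IX, ${}^3R\le0$ [19]. Then $Q$ never vanishes. With time oriented so that $Q>0$, we obtain $t_0-t_-\le2Q_0/m$.

For type IX, assume that $T'$ also satisfies the strong energy condition. There is an orthonormal frame with structure constants $n_1\ge n_2\ge n_3>0$, whose product is a constant times $a^{-3}$, and [20]

$${}^3R=2n_2n_3-\tfrac12(n_1-n_2-n_3)^2\le2(n_1n_2n_3)^{2/3}=c\,a^{-2}.$$

By the Raychaudhuri equation, $\tilde a=\Phi^{1/2}a$ is strictly concave in $\tilde t$. So $Q=\tilde a^2d\tilde a/d\tilde t$ is nonzero at some $t_0$, and we orient time so that $Q_0>0$. At earlier times, concavity gives $d\tilde a/d\tilde t\ge Q_0/\tilde a_0^2$. Hence $Q>0$ there, and

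$$\int_{t}^{t_0}{}^3R\,W\,dt'\le c\int\tilde a\,d\tilde t\le\frac{c\,\tilde a_0^4}{2Q_0}.$$

Integrating (19), we find $t_0-t_-\le(2/m)\left[Q_0+c\,\tilde a_0^4/(6Q_0)\right]$.

### 6.2. Inhomogeneous models

Let spacetime be the product of an interval and a 3-torus, the tori being spacelike Cauchy surfaces. Let the fields be independent of two angles $x^2,x^3$ of period one. They may depend arbitrarily on the third angle. Write

$$\tilde g=q+h_{AB}(dx^A+\mathcal A^A)(dx^B+\mathcal A^B),\qquad r=\sqrt{\det h},$$

where $q$ is the Lorentzian metric of the two-dimensional quotient. Each torus projects to a circle, with $q$-unit future normal $e_0$ and unit tangent $e_1$.

**Step 1: a wave inequality.** With $F^A=d\mathcal A^A$, the Kaluza-Klein formula for the Ricci tensor gives

$$h^{AB}\tilde R_{AB}=-\frac{\Box_qr}{r}+\frac14h_{AB}F^A_{\alpha\beta}F^{B\alpha\beta}.$$

The last term is nonpositive in two Lorentzian dimensions. By (4), the left-hand side is $\Phi^{-2}(T_{00}-T_{11})$, with components taken in a $g$-orthonormal frame along $e_0$ and $e_1$. Since $u_0^2-u_1^2\ge1$, (18) yields

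$$-\Box_qr\ge r\Phi^{-2}\varrho . \tag{20}$$

**Step 2: the sign of $e_0(r)$.** We adapt an argument known in General Relativity [21]. Put $\ell_\pm=e_0\pm e_1$ and $\theta_\pm=\ell_\pm(r)$. The metric $\tilde g$ satisfies the null convergence condition. The null Raychaudhuri equation therefore gives $\nabla^2r(\ell_\pm,\ell_\pm)\le\theta_\pm^2/(2r)$, where $\nabla$ is the connection of $q$. Also $\nabla^2r(\ell_+,\ell_-)=-\Box_qr$. Writing $\nabla_{e_1}e_0=\zeta e_1$ and $\pm e_1=(\ell_\pm-\ell_\mp)/2$, we obtain

$$\pm e_1(\theta_\pm)\le\left(\zeta+\frac{\theta_\pm}{4r}\right)\theta_\pm-\frac12r\Phi^{-2}\varrho .$$

The total rest mass $M$ is conserved and positive, so $\varrho$ does not vanish identically on any circle. If $\theta_\pm$ vanished at a point, integrating once around the circle with an integrating factor would give $0<0$.

Each of $\theta_\pm$ thus has a fixed sign. They agree where $r$ is maximal on a circle, so the two signs are the same. We orient time so that both are positive. Then $e_0(r)>0$ everywhere.

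**Step 3: integration.** Integrate (20) between a circle $C_0$ and any earlier circle $C$. Since $\Phi^{-2}dV_{\tilde g}=dV_g$,

$$\int\varrho\,dV_g\le\oint_{C_0}e_0(r)\,ds-\oint_Ce_0(r)\,ds\le\oint_{C_0}e_0(r)\,ds .$$

Conservation of $\varrho u$ gives $\varrho\,dV_g=dM\,d\tau$, where $\tau$ is the proper time along the flow lines. Let $C$ recede to the past boundary. By monotone convergence, the past length $\tau_-$ of the flow lines, measured from $C_0$, satisfies

$$\int\tau_-\,dM\le\oint_{C_0}e_0(r)\,ds<\infty. \tag{21}$$

**Theorem 5.** *Assume (18). For every theory, with a suitable time orientation:*

*(a) Every timelike geodesic of a Bianchi model is past incomplete. Here $u$ is assumed untilted in class B, and $T'$ is assumed to satisfy the strong energy condition in type IX.*

*(b) In the models of section 6.2, the ages of the flow lines obey (21). Almost every flow line, with respect to mass, has finite past length. If $u$ is geodesic, as for free dust, spacetime is timelike geodesically incomplete.*

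## 7. Conclusion

We have examined the HST with matter for arbitrary $G$ and $\omega$, without asymptotic approximations. The question left open in [2] has a different answer for each of the three behaviours considered there.

- For inflation with $\Omega\ge0$, the condition of the empty model remains necessary and sufficient.
- For a bounce, it remains sufficient but is no longer necessary.
- For avoiding the Big Bang, no condition on the couplings is sufficient once the fluid has rest mass. Without rest mass, suitable couplings always exist.

Theorem 3 explains the last point. An anisotropic Universe with an infinite past must have been arbitrarily large, while the time integral of its comoving energy must be finite. Radiation can redshift enough to meet both demands, and rest mass cannot.

The complete solutions of section 5.3 are complete for matter. They remain subject to the objection of [11] concerning gravitons. We have not treated ghosts, negative potentials or derivative couplings. Whether a bound such as (21) holds without any symmetry remains open.

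## Appendix. Curvature invariants

In the comoving orthonormal frame, the independent nonzero Riemann components of (1) are, up to sign, $\ddot a_i/a_i$ and $H_iH_j$. Hence

$$\mathcal K=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=4\sum_i\left(\frac{\ddot a_i}{a_i}\right)^2+4\sum_{i<j}H_i^2H_j^2 .$$

The Weyl tensor is purely electric and diagonal, so $\mathcal C=8\sum_iC_{jljl}^2$.

For $\tilde g$, the sectional curvature of the $(j,l)$ plane is $Q_jQ_l/V^2$. By (4), the spatial part of $\tilde R_{\mu\nu}$ is isotropic, so it contributes equally to these three curvatures. The three Weyl components have zero sum, and are therefore obtained by subtracting the mean. Passing to $g$ multiplies orthonormal Weyl components by $\Phi$, and $\Phi/V^2=W^{-2}$. Thus

$$C_{jljl}=\frac{d_i}{W^2},\qquad d_i=Q_jQ_l-\tfrac13(Q_1Q_2+Q_2Q_3+Q_3Q_1).$$

Since $\sum_id_i=0$, we have $\sum_id_i^2=\frac13\sum_{j<l}(d_j-d_l)^2$. Finally $d_j-d_l=Q_i(S_l-S_j)$, which gives (17).
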